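\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inter}{\operatorname{int}}

\title{Exponential Lower Bounds for the Geometric Dynamic Program\\ for Independent Set of Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Maximum Weight Independent Set of Rectangles (MWISR) problem asks for a heaviest subfamily of pairwise disjoint members among $n$ axis-parallel rectangles. Much of the progress on it rests on the dynamic program GEO-DP of Adamaszek and Wiese, which recursively splits the plane into polygons with at most $k$ edges. They asked whether a parameter such as $k=(1/\eps)^{O(1)}$ makes GEO-DP a $(1+\eps)$-approximation algorithm. We prove that no polynomial choice does. For every $k$ we construct pairwise disjoint unweighted rectangles of which every such recursion loses an $\Omega(1/\log k)$-fraction. Hence $k=2^{\Omega(1/\eps)}$ is necessary, and the running time is then $n^{2^{\Omega(1/\eps)}}$. The bound persists if the polygons may have edges in arbitrary directions and if subproblems with up to $n^{\Theta(1/k)}$ solution rectangles are solved for free.

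The proof arranges the same rectangles into $\Theta(k)$ generations of corridors, all of which the recursion has to cut. A logarithmic potential shows that cuts made for one generation gradually become useless for later ones.

For rectangles of arbitrary orientation, and for line segments, we show that the approximation ratio of GEO-DP is $n^{\Omega(1/(k\log k))}$. Our bounds are unconditional, but they concern this algorithmic framework. They do not decide whether MWISR has a PTAS.
\end{abstract}

\section{Introduction}

The \textsc{Independent Set} problem is much easier to approximate in geometric intersection graphs than in general graphs. In the geometric setting the input is a family of weighted objects in the plane, and one looks for a heaviest subfamily whose members are pairwise disjoint. For squares and other fat objects a $(1+\eps)$-approximation can be computed in time $n^{O(1/\eps)}$~\cite{Chan03}. The most studied case beyond fat objects is that of axis-parallel rectangles.

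For this case Adamaszek and Wiese~\cite{AW13} introduced the dynamic program GEO-DP. Its subproblems are the polygons with at most $k$ edges, and its running time is $n^{O(k^2)}$. They proved that it is a $(1+\eps)$-approximation for $k=(\log n/\eps)^{O(1)}$. They also asked whether a parameter independent of $n$, for example $k=(1/\eps)^{O(1)}$, turns it into a PTAS.

A polynomial dependence on $1/\eps$ is the natural guess. Shifting arguments usually lose a fraction of order $1/k$, and for rectangles that are long compared with the bounding square, a parameter linear in $1/\eps$ does suffice~\cite{AW13}. In a second paper~\cite{AW14}, Adamaszek and Wiese suggested that constant $k$ might also give better polynomial-time algorithms for arbitrary polygons.

We show that for axis-parallel rectangles $k$ has to be exponential in $1/\eps$, and that for arbitrary orientations every constant $k$ leaves a polynomial approximation ratio.

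\subsection{Related Work}

The quasi-polynomial time approximation scheme of~\cite{AW13} was extended to polygons~\cite{AW14,AHW19}, and recently to all graph classes with strongly edge-sublinear separators~\cite{BC26}. For unweighted rectangles, Chuzhoy and Ene~\cite{CE16} reduced the exponent to a polynomial in $\log\log n$ and $1/\eps$. In polynomial time, Chalermsook and Walczak~\cite{CW21} obtained ratio $O(\log\log n)$ for weighted rectangles.

For unweighted rectangles, Mitchell~\cite{Mit21} gave the first constant ratio, and G\'alvez et al.\ improved it to $3$ and to $2+\eps$~\cite{GKM22}. These algorithms recurse on polygons with a bounded number of edges. The same approach gives ratio $8d/3$ for convex polygons with $d$ edge directions~\cite{GHMT24}. For arbitrary directions, Fox and Pach~\cite{FP11} achieve ratio $n^{\eps}$, and Cslovjecsek, Pilipczuk and W\k{e}grzycki~\cite{CPW24} achieve $OPT^{\eps}$.

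The closest lower bounds concern recursions in which every cut is one straight line. Pach and Tardos~\cite{PT00} constructed $n$ disjoint segments of which such cuts separate only $O(n^{\log2/\log3})$. Abed et al.~\cite{Abed15} showed that axis-parallel cuts may lose half of a family of unit squares. Gajjala, Raman and Ray~\cite{GRR26} proved that for axis-parallel rectangles the number that can always be separated is $\Theta(n/\log^*n)$. They also obtained ratio $2+\eps$ from straight cuts by allowing polylogarithmically many solution rectangles in each leaf. These lower bounds do not apply to cuts with many edges.

Under Gap-ETH, every approximation scheme needs time $n^{\Omega(1/\eps)}$, even for unit squares~\cite{CKO26}. For lower bounds on dynamic programs in the model of tropical circuits see~\cite{JS20,Kor21}. We know of no earlier result that excludes $k=(1/\eps)^{O(1)}$.

\subsection{Our Contribution and Techniques}

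Our main result (Theorem~\ref{thm:main}) is that for every $k\ge4$ there is a family of pairwise disjoint axis-parallel rectangles of which GEO-DP loses at least the fraction
\[
 \frac{1}{55\ln(6k+18)}.
\]
Thus GEO-DP with $k=(1/\eps)^{O(1)}$ is not an approximation scheme, even for unit weights. The family has size $2^{O(k\log k)}$, so the bound applies up to $k=\Theta(\log n/\log\log n)$. The theorem is a statement about recursive partitions. It therefore applies to any algorithm that recurses on polygons with $k$ edges, whatever edge directions it uses and however it treats small subproblems.

The basic obstacle is a \emph{corridor}: many parallel lanes of thin rectangles which make more than $k$ turns together. Such shapes appear as the paths and cycles in the analysis of long rectangles in~\cite{AW13}. A polygon with $k$ edges cannot follow a corridor, so the recursion has to cut across almost all of its lanes. We prove this with the standard tangle argument of Robertson and Seymour~\cite{RS91}. One corridor forces a loss of order $1/k$, which is still consistent with a polynomial parameter.

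The new step is to use the same rectangles in many corridors. We break each lane of a closed corridor into two halves and surround each half by a much thinner closed corridor, which runs along it and back. Only the two U-turns need new rectangles, so we can repeat this $\Theta(k)$ times before the old rectangles are outnumbered. Cuts made for one generation are inherited by the next, and their average density does not change. However, their spacing becomes more and more uneven. We measure the spacing by the sum of the logarithms of the distances between consecutive cuts. Unless the cuts are already dense or new ones are forced, this potential drops by a constant in each generation, while a new cut raises it by only $O(\log k)$.

If the rectangles may be rotated, a U-turn needs no new object at all. Corridors can then be nested by replacing segments with thin bundles, as in~\cite{PT00}. This yields the ratio $n^{\Omega(1/(k\log k))}$ (Theorem~\ref{thm:segments}). In particular, GEO-DP needs $k=\Omega(\log n/\log\log n)$ to reach any constant ratio for polygons, whereas a polylogarithmic $k$ gives an approximation scheme~\cite{AW14}.

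We settle only the quantitative form of the question in~\cite{AW13}. We do not decide here whether some faster growing function $k(\eps)$ suffices for axis-parallel rectangles, and we prove no hardness result for general algorithms.

\subsection{Problem Definition}

An \emph{object} is an open rectangle or a closed line segment in the plane. Given $n$ weighted objects, the task is to select pairwise disjoint ones of maximum total weight. In MWISR all objects are axis-parallel rectangles. In our instances all weights are one and the objects are pairwise disjoint, so $OPT=n$.

A \emph{polygon} is a bounded set that is the closure of its interior and whose boundary is a union of finitely many segments, its \emph{edges}. It may have holes or several components, and its edges may have any direction. Throughout, $k\ge4$ is an integer and
\[
 \ell:=k+3.
\]

\section{The Algorithm GEO-DP}

GEO-DP~\cite{AW13} has a table entry for each axis-parallel polygon $P$ with at most $k$ edges and with corners on the grid defined by the input. The entry is the best of the following candidates: the empty set, a single rectangle contained in $P$, and the union of the entries of at most $k$ smaller polygons that partition $P$. The output is the entry of the bounding square. The version for general polygons~\cite{AW14} uses the same recursion with edges in arbitrary directions. The next definition captures all that we need about either version.

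\begin{defn}\label{def:sep}
Let $b\ge1$. A family $\Sol$ of pairwise disjoint objects is \emph{$(k,b)$-separable} if there is a finite rooted tree, with a polygon $P_t$ of at most $k$ edges at each node $t$, such that
\begin{itemize}
\item each node $t$ has at most $k$ children, whose polygons lie in $P_t$ and have pairwise disjoint interiors,
\item each object of $\Sol$ lies in $\inter P_t$ for some leaf $t$, and
\item for each leaf $t$, at most $b$ objects of $\Sol$ lie in $\inter P_t$.
\end{itemize}
\end{defn}

Unfolding the recursion shows that the output of GEO-DP is $(k,1)$-separable. The preprocessing in~\cite{AW13}, which replaces coordinates by their ranks, does not affect this: it stretches the two axes monotonically and thus maps axis-parallel polygons to axis-parallel polygons with the same number of edges. Larger values of $b$ model algorithms that solve small subproblems by other means. Every subfamily of a $(k,b)$-separable family is $(k,b)$-separable.

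\begin{prop}\label{prop:sides}
In Definition~\ref{def:sep}, each object $R\in\Sol$ and each node $t$ satisfy $R\subseteq\inter P_t$ or $R\cap P_t=\emptyset$. If $R\subseteq\inter P_t$ and $t$ is not a leaf, then $R\subseteq\inter P_{t'}$ for a child $t'$ of $t$.
\end{prop}

\begin{proof}
Let $u$ be the leaf with $R\subseteq\inter P_u$. If $t$ is on the path from the root to $u$, then $R\subseteq\inter P_t$, and the same holds for the next node of the path. Otherwise the open set $\inter P_u$ is disjoint from $\inter P_t$, and hence from its closure $P_t$.
\end{proof}

\section{Corridors}\label{sec:corridors}

In this section we show that a separable family cannot occupy many parallel lanes that make more than $k$ turns.

\paragraph{Curves and lanes.}
A \emph{curve} is a simple polygonal path or cycle in which consecutive sides are not parallel. Cycles are required to have an even number of sides. Orient a curve $\Gamma$ and number its sides consecutively. Fix an integer $N$ and a small $\delta>0$.

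For $i\in\{1,\dots,N\}$, the \emph{lane} $\Gamma_i$ is obtained by moving each side of $\Gamma$ to its left, parallel to itself. A side with an even number moves by $\delta i$, and a side with an odd number moves by $\delta i^2$. The corners of $\Gamma_i$ are the intersections of the lines of consecutive moved sides. We write $e_i$ for the side of $\Gamma_i$ that corresponds to the side $e$ of $\Gamma$. For small $\delta$, the lanes are pairwise disjoint curves close to $\Gamma$.

The $N$ corners that correspond to one corner of $\Gamma$ are the images of the points $(i,i^2)$ under an invertible affine map. Therefore no three of them are collinear. This is the reason for using two different offsets.

\paragraph{Runs and close objects.}
A \emph{run} is a sequence of $\ell$ consecutive sides of $\Gamma$. If $\Gamma$ is a path, a run may not contain its first or last side. An object is \emph{$\tau$-close} to a segment $e$ if it lies in the $\tau$-neighborhood of $e$ and contains a segment whose two endpoints are within distance $\tau$ of the respective endpoints of $e$.

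\begin{lem}\label{lem:corridor}
Let $\Gamma$ be a curve and let $b,N\ge1$. For every sufficiently small $\delta>0$ there is a $\tau>0$ with the following property. Let $\Sol$ be a $(k,b)$-separable family and let $e^1,\dots,e^\ell$ be a run of $\Gamma$. Call lane $i$ \emph{intact} if each of the sides $e^1_i,\dots,e^\ell_i$ has a $\tau$-close object in $\Sol$. Then at most $6k^3+b$ lanes are intact.
\end{lem}

The full proof is in Appendix~\ref{app:corridor}. The idea is that an edge of a polygon can pass through an intact lane only near a corner, and it comes close to the corners of only $O(k)$ lanes. So the boundary of a polygon $P_t$ misses all but $O(k^2)$ intact lanes. These lanes lie all inside or all outside $P_t$, because separating two of them takes an edge for each inner side of the run. Following the polygons that contain them down the tree, we reach a leaf with more than $b$ objects.

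\section{A Lower Bound for Axis-Parallel Rectangles}\label{sec:rect}

We first construct the instance. Then we follow a random chain of nested cycles and study how the sides that have lost all their rectangles are distributed along these cycles. Fix $b\ge1$ and put
\[
 m_0:=2\ell,\qquad T:=m_0,\qquad m_j:=m_0+2j,\qquad N_j:=2(6k^3+b)\,m_j,\qquad \Lambda:=\ln m_T.
\]
Thus $m_T=3m_0=6k+18$ and $\Lambda\ge1$.

\subsection{Constructing the Instance}

We construct cycles of levels $0,1,\dots,T$. All their sides are axis-parallel, and a cycle of level $j$ has $m_j$ sides. There is one cycle of level $0$, for instance the boundary of a staircase polygon with $m_0$ sides.

\paragraph{From one level to the next.}
Let $\Gamma$ be a cycle of level $j<T$, and number its corners modulo $m_j$. We perform three steps.
\begin{enumerate}
\item Draw $N_j$ lanes of $\Gamma$, with $\delta$ so small that Lemma~\ref{lem:corridor} applies. Let $\tau(\Gamma)$ be the value of $\tau$ given by the lemma.
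\item Break the lane $\Gamma_i$ at its corners number $i$ and $i+m_j/2$. This yields two paths with $m_j/2$ sides each. Shorten both paths slightly at both ends, so that they become disjoint.
\item For each of the $2N_j$ paths, take the boundary of a very thin neighborhood of the path in the maximum norm. These boundaries are cycles of level $j+1$, the \emph{successors} of $\Gamma$.
\end{enumerate}
A successor runs along its path, turns around, runs back, and turns around again. It has two \emph{copies} of each side of the path, and two short sides at the ends, which we call \emph{caps}. If the path has sides $f_1,\dots,f_s$, then the sides of the successor are, in cyclic order,
\[
 f_1',\ \dots,\ f_s',\ \text{cap},\ f_s'',\ \dots,\ f_1'',\ \text{cap}.
\]
Their number is $m_j+2=m_{j+1}$, as required.

\paragraph{The rectangles.}
Finally, we shorten each side of each cycle of level $T$ slightly at both ends and thicken it to a thin open rectangle. Let $\R$ be the family of these rectangles. Its size is
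\[
 n=m_T\prod_{j<T}2N_j=(kb)^{O(k)}.
\]

We define descent as follows. The lane sides $e_i$ descend from the cycle side $e$. The two copies of $e_i$ descend from $e_i$. A rectangle descends from the side around which it was built. We close this relation under transitivity. Caps do not descend from anything.

\paragraph{Choosing the parameters.}
In each step, a side is replaced by sides, or by a rectangle, that can be made arbitrarily close to it. We choose the small parameters level by level, in the order in which they appear. We make them so small that the cycles of each level are simple and pairwise disjoint. We also let every step move endpoints, or thicken, by less than $\tau(\Gamma)/(3T+2)$ for all values $\tau(\Gamma)$ fixed before that step. There are $3T+2$ steps in total. All parameters can be taken rational, so the rectangles have integer coordinates after scaling. We obtain the following.

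\begin{prop}\label{prop:close}
The rectangles of $\R$ are pairwise disjoint. For each cycle $\Gamma$ of level less than $T$, every rectangle that descends from a side $e_i$ of a lane of $\Gamma$ is $\tau(\Gamma)$-close to $e_i$.
\end{prop}

\subsection{Dead Sides}

Fix a $(k,b)$-separable family $\Sol\subseteq\R$. A side of a cycle or of a lane is \emph{alive} if some rectangle descending from it belongs to $\Sol$. Otherwise it is \emph{dead}. Every side that descends from a dead side is dead.

Consider a cycle $\Gamma$ of level $j<T$ with set of dead sides $C$. Choose a successor of $\Gamma$ uniformly at random, that is, choose a random lane and then one of its two paths. Let $C'$ be the set of sides of the successor that descend from sides in $C$; we call them \emph{inherited}. Let $C''\supseteq C'$ be the set of all dead sides of the successor, and put
\[
 X:=|C''|-|C'|.
\]

\begin{lem}\label{lem:inherit}
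We have $\E|C'|=|C|$. If $\Gamma$ has a run of alive sides, then $\E X\ge1/2$.
\end{lem}

\begin{proof}
Whichever lane is chosen, a given side of this lane belongs to the chosen path with probability $1/2$, and then it has two copies. This proves the first claim.

Now let $e^1,\dots,e^\ell$ be a run of alive sides. If all of $e^1_i,\dots,e^\ell_i$ are alive, then lane $i$ is intact by Proposition~\ref{prop:close}. By Lemma~\ref{lem:corridor} this holds for at most $6k^3+b\le N_j/2$ lanes. So with probability at least $1/2$ the chosen lane has a dead side $e^s_i$. Given such a lane, the chosen path contains this side with probability $1/2$. Its two copies are then dead, and they are not inherited, because $e^s$ is alive. Hence $\E X\ge\frac12\cdot\frac12\cdot2=\frac12$.
\end{proof}

\subsection{The Potential}

Let $C$ be a nonempty set of sides of a cycle with $m\le m_T$ sides. The stretch from one side of $C$ to the next in cyclic order is a \emph{gap}. A gap has \emph{length} $g$ if it contains $g-1$ other sides, and hence $g$ corners. There are $|C|$ gaps, and their lengths add up to $m$. We define
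\[
 \Psi(C):=\sum_{\text{gaps}}\ln g,\qquad \Psi(\emptyset):=0.
\]

\begin{prop}\label{prop:psi}
We have $0\le\Psi(C)\le\Lambda|C|$. Adding one side to $C$ increases $\Psi$ by at most $\Lambda$.
\end{prop}

\begin{proof}
All gap lengths lie between $1$ and $m_T$. Adding a side to the empty set increases $\Psi$ by $\ln m\le\Lambda$. Otherwise, a gap of length $g+g'$ is split into gaps of lengths $g$ and $g'$, and $\ln g+\ln g'-\ln(g+g')\le\ln g\le\Lambda$.
\end{proof}

The next lemma is the core of the argument. Passing to a successor preserves the expected number of inherited sides, but it decreases the expected potential unless the dead sides are dense or new ones appear.

\begin{lem}\label{lem:drift}
For every cycle $\Gamma$ of level $j<T$,
\[
 \E\,\Psi(C'')\ \le\ \Psi(C)-\frac35+\frac{4\Lambda|C|}{m_0}+7\Lambda\,\E X.
\]
\end{lem}

\begin{proof}
By Proposition~\ref{prop:psi},
\begin{equation}\label{eq:add}
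 \Psi(C'')\le\Psi(C')+\Lambda X.
\end{equation}
We next describe the gaps of $C'$. We identify the sides and corners of the chosen lane with those of $\Gamma$. If the chosen path contains no side of $C$, then $C'=\emptyset$. Otherwise $C'$ has two kinds of gaps.
\begin{itemize}
\item Each gap of $C$ that lies entirely within the path appears twice.
\item Each end of the path gives one \emph{end gap}. Suppose that $a$ sides lie between this end and the nearest side of $C$ on the path. Then the end gap contains $2a$ copies and one cap, so its length is $2a+2$.
\end{itemize}
A gap of $C$ lies within at most one of the two paths. If it does, its contribution to the average of $\Psi(C')$ over the two paths equals its contribution to $\Psi(C)$.

\paragraph{Case 1: $\Gamma$ has a run of alive sides.}
There are at most two end gaps, so $\E\,\Psi(C')\le\Psi(C)+2\Lambda$. By Lemma~\ref{lem:inherit} and $\Lambda\ge1$, we have $6\Lambda\,\E X\ge3\Lambda\ge2\Lambda+3/5$. Together with \eqref{eq:add}, this gives
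\[
 \E\,\Psi(C'')\le\Psi(C)+2\Lambda+\Lambda\,\E X\le\Psi(C)-\frac35+7\Lambda\,\E X.
\]

\paragraph{Case 2: every run of $\Gamma$ contains a dead side.}
Each of the two paths has $m_j/2\ge\ell$ sides, so it contains a side of $C$. Hence the two corners at which the lane is broken lie in different gaps, and every other gap lies within one of the paths.

Consider one of the two corners. Suppose that it lies in a gap of length $g$, with $a$ sides of the gap before it and $g-1-a$ after it. This gap disappears. Instead, one successor gets an end gap of length $2(a+1)$, and the other gets an end gap of length $2(g-a)$. Averaged over the two paths, this changes the potential by
\[
 \tfrac12\ln\bigl(2(a+1)\bigr)+\tfrac12\ln\bigl(2(g-a)\bigr)-\ln g.
\]
The sum of this expression over $a=0,\dots,g-1$ is $g\ln2+\ln g!-g\ln g$. Since
\[
 \ln g!\le\int_1^g\ln x\,dx+\ln g=g\ln g-g+1+\ln g,
\]
the sum is at most $-(1-\ln2)g+2\Lambda$.

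Since $N_j$ is a multiple of $m_j$, each of the two corners is uniformly distributed among the $m_j$ corners of $\Gamma$. Therefore
\[
 \E\,\Psi(C')-\Psi(C)\le\frac{2}{m_j}\sum_{\text{gaps}}\bigl(-(1-\ln2)g+2\Lambda\bigr)
 =-2(1-\ln2)+\frac{4\Lambda|C|}{m_j}.
\]
The claim follows from \eqref{eq:add}, $2(1-\ln2)>3/5$ and $m_j\ge m_0$.
\end{proof}

\subsection{Bounding the Loss}

\begin{thm}\label{thm:main}
For all $k\ge4$ and $b\ge1$ there is a family of $n=(kb)^{O(k)}$ pairwise disjoint axis-parallel rectangles in which every $(k,b)$-separable subfamily has size at most
\[
 \Bigl(1-\frac{1}{55\ln(6k+18)}\Bigr)n.
\]
\end{thm}

\begin{proof}
Take the family $\R$ and a $(k,b)$-separable subfamily $\Sol$. Start with the cycle of level $0$ and move $T$ times to a uniformly random successor. Let $C_j$ be the set of dead sides of the cycle reached at level $j$. Let $X_j$ be the number of sides in $C_{j+1}$ that are not inherited. Put $K:=\E|C_T|$.

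All cycles of level $T$ are reached with the same probability, and their sides correspond bijectively to the rectangles. Hence $\Sol$ misses exactly the fraction $K/m_T$ of $\R$.

By Lemma~\ref{lem:inherit}, $\E|C_{j+1}|=\E|C_j|+\E X_j$. Thus $\E|C_j|\le K$ for all $j$, and $\sum_{j<T}\E X_j=K-|C_0|$. We sum Lemma~\ref{lem:drift} over the levels and use Proposition~\ref{prop:psi} and $T=m_0$:
\[
 0\le\E\,\Psi(C_T)\le\Lambda|C_0|-\frac35m_0+4\Lambda K+7\Lambda\bigl(K-|C_0|\bigr)\le11\Lambda K-\frac35m_0.
\]
Since $m_T=3m_0$, this gives $K/m_T\ge1/(55\Lambda)$.
\end{proof}

\begin{cor}\label{cor:main}
If GEO-DP with parameter $k$ is a $(1+\eps)$-approximation algorithm for MWISR, even only for unit weights and sufficiently large instances, then
\[
 k\ge\tfrac16\,e^{1/(55\eps)}-3.
\]
Moreover, there is a constant $c>0$ such that the following holds for all large $n$, all $4\le k\le c\log n/\log\log n$ and all $b\le n^{c/k}$. Every algorithm whose output is $(k,b)$-separable has approximation ratio $1+\Omega(1/\log k)$ on instances with at most $n$ rectangles.
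\end{cor}

\begin{proof}
Separability passes to subfamilies, so the bound of Theorem~\ref{thm:main} also holds for any number of disjoint translates of $\R$. A ratio of $1+\eps$ allows a loss of less than an $\eps$-fraction, which forces $\eps\ge1/(55\ln(6k+18))$. For the second statement, note that $(kb)^{O(k)}\le n$ if $c$ is small enough.
\end{proof}

For fixed $k$ and large $n$, the table of GEO-DP has $n^{\Omega(k)}$ entries. So whenever GEO-DP guarantees ratio $1+\eps$ with a parameter depending only on $\eps$, its running time is $n^{2^{\Omega(1/\eps)}}$.

\section{A Lower Bound for Arbitrary Orientations}

In Section~\ref{sec:rect}, the caps were needed to make a corridor turn around, and they limited the number of useful generations. With arbitrary directions, a corridor can turn around at a very sharp angle. All its sides can then stay close to one given segment.

\begin{thm}\label{thm:segments}
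Let $k\ge4$, $N:=12k^3+2$ and $D\ge1$. There is a family of $n=(\ell N)^D$ pairwise disjoint line segments in which every $(k,1)$-separable subfamily has size at most
\[
 e^{-D/(2\ell)}\,n=n^{1-\gamma},\qquad\text{where }\gamma=\frac1{2\ell\ln(\ell N)}=\Omega\Bigl(\frac1{k\log k}\Bigr).
\]
The same holds for rectangles of arbitrary orientation in place of segments.
\end{thm}

\begin{proof}
We describe how to replace a segment with endpoints $p_0,p_1$ by $\ell N$ disjoint segments that are arbitrarily close to it. Let $u$ be a very short vector perpendicular to the segment. Let $\Gamma$ be the zigzag path with vertices
\[
 p_{s\bmod2}+su\qquad(s=0,\dots,\ell+2).
\]
It is a curve with $\ell+2$ sides, and its $\ell$ inner sides form a run. Draw $N$ lanes of $\Gamma$ as in Lemma~\ref{lem:corridor}. From each lane keep the $\ell$ inner sides, and shorten them slightly so that they become disjoint. These are the \emph{children} of the original segment.

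Start with one segment and apply this replacement to all segments for $D$ rounds. For the statement about rectangles, thicken the final segments slightly. As before, we choose the parameters in order and so small that two conditions hold. First, the segments of each round are pairwise disjoint, and so are the final objects. Second, each final object is $\tau$-close to every lane side from which it descends, where $\tau$ is the value given by Lemma~\ref{lem:corridor} for the corresponding zigzag.

Let $\Sol$ be a $(k,1)$-separable subfamily, and call a segment of any round alive if some object of $\Sol$ descends from it. By Lemma~\ref{lem:corridor}, in each replacement at most $6k^3+1=N/2$ lanes have all their $\ell$ children alive. Hence each replaced segment has at most $(1-\frac1{2\ell})\ell N$ alive children. It follows that $|\Sol|\le(1-\frac1{2\ell})^Dn\le e^{-D/(2\ell)}n$.
\end{proof}

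\begin{cor}
For every fixed $k$, the approximation ratio of GEO-DP for unweighted polygons is $n^{\Omega(1/(k\log k))}$. To achieve any fixed constant ratio on all instances with at most $n$ polygons, it needs $k=\Omega(\log n/\log\log n)$.
\end{cor}

\begin{proof}
The first statement is Theorem~\ref{thm:segments}. For the second, we may assume $k\le\log n$. Apply the theorem with $D=\lfloor\ln n/\ln(\ell N)\rfloor=\Omega(\log n/\log\log n)$. A constant ratio requires $D=O(\ell)$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:corridor}}\label{app:corridor}

The curve $\Gamma$ has finitely many runs, so it suffices to find $\delta$ and $\tau$ for one run $e^1,\dots,e^\ell$. Let $L_i:=e^1_i\cup\dots\cup e^\ell_i$. From now on, lane $i$ means $L_i$. It has $\ell+1$ corners, counting its two endpoints, and all of them are corners of $\Gamma_i$.

\paragraph{Choosing $\delta$.}
We first show that two lanes cannot be separated with few edges.

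\begin{lem}\label{lem:edges}
For sufficiently small $\delta$ the following holds for all $i\ne j$. If $L_i$ lies in the interior of a polygon $P$ and $L_j$ is disjoint from $P$, then $P$ has more than $k$ edges.
\end{lem}

\begin{proof}
Constants hidden in the $O$-notation may depend on $\Gamma$ and $N$, but not on $\delta$. Let $Q_s$ be the trapezoid spanned by the parallel segments $e^s_i$ and $e^s_j$. It lies within distance $O(\delta)$ of $e^s$. Consecutive trapezoids lie on opposite sides of a common short side.

For $s=2,\dots,\ell-1$, let $c_s$ be the segment that joins the midpoints of $e^s_i$ and $e^s_j$. Each of these $k+1$ segments meets the boundary of $P$. It suffices to show that an edge $f$ of $P$ meets at most one of them.

Suppose that $f$ meets $c_s$. Since $f$ is disjoint from $L_i\cup L_j$, it can leave $Q_s$ only through a short side, into $Q_{s-1}$ or $Q_{s+1}$. If it does, then its direction differs from that of $e^s$ by an angle $O(\delta)$. The neighboring trapezoid has width $O(\delta)$, and its long sides are not parallel to $e^s$. So the line through $f$ hits one of these long sides within a further distance $O(\delta)$, and $f$ ends before that point.

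Thus $f$ lies within distance $O(\delta)$ of $e^s$. Every other segment $c_{s'}$ lies within distance $O(\delta)$ of the midpoint of $e^{s'}$. This midpoint has positive distance from $e^s$, because $\Gamma$ is simple. Hence $f$ misses $c_{s'}$ if $\delta$ is small.
\end{proof}

\paragraph{Choosing $\tau$.}
Fix such a $\delta$. Choose $\tau>0$ so small that
\begin{enumerate}
\item[(i)] any two lanes have distance more than $4\tau$, and
\item[(ii)] no line passes within distance $2\tau$ of three lane corners that correspond to the same corner of $\Gamma$.
\end{enumerate}
Condition (ii) can be met because no three such corners are collinear.

An edge $f$ \emph{disturbs} lane $i$ if an endpoint of $f$ is within distance $2\tau$ of $L_i$, or if $f$ is within distance $2\tau$ of a corner of $L_i$. By (i) and (ii), an edge disturbs at most $2+2(\ell+1)=2k+10$ lanes. A polygon disturbs a lane if one of its edges does. So a polygon with at most $k$ edges disturbs at most $k(2k+10)$ lanes.

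\paragraph{Undisturbed lanes.}
Let $\Sol$ be $(k,b)$-separable, and fix a tree as in Definition~\ref{def:sep}. For each side of each intact lane choose a $\tau$-close object of $\Sol$, its \emph{representative}. By (i), representatives of different lanes are different objects.

\begin{lem}\label{lem:undisturbed}
Let lane $i$ be intact and not disturbed by $P_t$. Then $L_i$ and its representatives either all lie in $\inter P_t$ or are all disjoint from $P_t$.
\end{lem}

\begin{proof}
Let $e$ be a side of $L_i$. Its representative contains a segment $e'$ whose endpoints are within distance $\tau$ of those of $e$. Move $e$ linearly to $e'$, so that each point moves by at most $\tau$.

Let $f$ be an edge of $P_t$. Since $f$ does not disturb the lane, the moving segment never contains an endpoint of $f$, and its own endpoints never lie on $f$. So whenever the moving segment meets $f$, the two segments cross transversally at a point interior to both. The set of times at which they meet is therefore both open and closed. By Proposition~\ref{prop:sides}, $e'$ does not meet $f$. Hence the moving segment never meets $f$.

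The union of the representatives and of the regions swept by the sides of $L_i$ is connected, contains $L_i$, and avoids the boundary of $P_t$. The claim follows.
\end{proof}

\paragraph{Descending in the tree.}
Suppose that more than $6k^3+b$ lanes are intact. For $k\ge4$ we have
\begin{equation}\label{eq:count}
 (k+1)\,k\,(2k+10)\le6k^3.
\end{equation}
So for each node $t$, more than $b$ intact lanes are not disturbed by $P_t$. By Lemmas~\ref{lem:edges} and~\ref{lem:undisturbed}, these lanes and their representatives either all lie in $\inter P_t$ or are all disjoint from $P_t$. In the first case we call $t$ \emph{full}.

The root is full, because its polygon contains all objects of $\Sol$. No leaf is full, because it would contain more than $b$ representatives. Hence there is a full node $t$, not a leaf, none of whose children is full.

By \eqref{eq:count}, some intact lane is disturbed neither by $P_t$ nor by the polygon of any of the at most $k$ children of $t$. A representative of this lane lies in $\inter P_t$. By Proposition~\ref{prop:sides}, it lies in $\inter P_{t'}$ for a child $t'$ of $t$. Then $t'$ is full, a contradiction. This proves Lemma~\ref{lem:corridor}.\qed

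\end{document}
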